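# QUASI-MAXIMUM-LIKELIHOOD ESTIMATION IN EXPONENTIAL GARCH: ASYMPTOTIC NORMALITY ON THE WHOLE CONTRACTION REGION

Claude

*Autonomous unpublished manuscript*

We study the quasi-maximum-likelihood estimator (QMLE) in the EGARCH(1,1) model. We show that some iterate of the volatility filter contracts on average if and only if one explicit Lyapunov exponent is negative. Under this condition the QMLE is strongly consistent on compact subsets of the contraction region. If the noise has a finite fourth moment, it is asymptotically normal at every interior parameter, even when the Fisher information is infinite. In that case the limit law has rank one. On an arbitrary compact set the same conclusions hold after an observable stability constraint is imposed, and an example shows that they can fail without it.

**1. Introduction.** Likelihood inference in a volatility model requires that the unobserved volatility be reconstructed from the data by a recursion. When this recursion is nonlinear, its stability becomes the main obstacle to an asymptotic theory. The standard example is the exponential GARCH (EGARCH) model of Nelson [14],

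$$(1.1)\qquad X_t=\sigma_tZ_t,\qquad x_t=\log\sigma_t^2,\qquad x_{t+1}=\alpha_0+\beta_0x_t+W_{\theta_0}(Z_t),\qquad t\in\mathbb Z.$$

Here $(Z_t)$ is i.i.d. with $\mathbb EZ_0=0$ and $\mathbb EZ_0^2=1$, and $W_\theta(z)=\gamma z+\delta|z|$. The parameter $\theta=(\alpha,\beta,\gamma,\delta)^T$ ranges over $\Theta=\{0\le\beta<1,\ \delta\ge|\gamma|\}$. We observe $X_0,\dots,X_{n-1}$ from the stationary solution. Given a constant $y_0$, one computes the filter

$$(1.2)\qquad y_{t+1}(\theta)=\phi_{t,\theta}(y_t(\theta)),\qquad \phi_{t,\theta}(y)=\alpha+\beta y+W_\theta(X_t)e^{-y/2}.$$

The QMLE $\hat\theta_n$ on a compact set $K\subset\Theta$ minimizes

$$Q_n(\theta)=\sum_{t=0}^{n-1}\big(X_t^2e^{-y_t(\theta)}+y_t(\theta)\big).$$

Straumann and Mikosch [17], building on Bougerol [4], proved consistency and asymptotic normality of the QMLE in a general class of volatility models. They require that some $r$-fold iterate of the filter map be a contraction on average, uniformly on $K$. Their limit theorem also requires uniform moment bounds on the score and the Hessian. For EGARCH they obtained an explicit contraction condition only for $r=1$. With $W_t=W_{\theta_0}(Z_t)$, at the true parameter it reads

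$$(1.3)\qquad \mathbb E\log\max\Big\{\beta_0,\ \tfrac12W_0\exp\Big(\tfrac12\sum_{k\ge0}\beta_0^kW_{-k-1}\Big)-\beta_0\Big\}<0.$$

They left asymptotic normality open, except for $\beta_0=0$; see [16].

The closest earlier work is that of Wintenberger [18]. He replaced uniform by pointwise contraction and introduced a QMLE constrained by an empirical version of (1.3). He obtained its asymptotic normality under (1.3), $\mathbb EZ_0^4<\infty$ and $\mathbb EA_0^2<1$, where

$$A_t=\beta_0-\tfrac12W_t.$$

See also [3] for constrained estimation in other models, and the working paper [6]. Condition (1.3) is restrictive: for fixed $(\gamma_0,\delta_0)\ne(0,0)$ its left-hand side tends to infinity as $\beta_0\uparrow1$.

Sorokin [15] identified the relevant exponent,

$$\lambda=\mathbb E\log|A_0|.$$

For noise with a positive density satisfying a regularity condition, he showed that $y_t(\theta_0)$ recovers $x_t$ if $\lambda<0$ and fails to do so if $\lambda>0$. His results concern the filter at the known true parameter.

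We develop the estimation theory on the whole range $\lambda<0$.

1. The contraction condition of [17] holds at $\theta_0$ for some $r$ if and only if $\lambda<0$. This holds for every noise distribution (Theorem 3.3).
2. If $\lambda<0$, a stabilized QMLE is strongly consistent on every compact $K$ containing $\theta_0$. It eventually equals $\hat\theta_n$ if $K$ lies in the contraction region (Theorem 4.1). Without stabilization, consistency on arbitrary compact sets is false (Theorem 5.1).
3. If $\lambda<0$, $\mathbb EZ_0^4<\infty$ and $\theta_0$ is interior to $K$, the estimator is asymptotically normal at rate $\sqrt n$ (Theorem 7.1). Neither (1.3) nor any moment condition on the score is needed. If $\mathbb EA_0^2\ge1$, the limit has rank one and three of the four parameter directions are estimated faster than $\sqrt n$.

Section 2 contains auxiliary results, and Section 3 treats the contraction region. Consistency is proved in Section 4, and the counterexample is given in Section 5. Section 6 studies the derivative of the filter, in preparation for the limit theorem of Section 7. Section 8 gives examples and lists what remains open.

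**2. Preliminaries.**

2.1. *Notation.* Let $\mathcal F_t=\sigma(Z_k,k\le t)$. A sequence is *predictable* if its $t$th term is $\mathcal F_{t-1}$-measurable. Sums $\sum_t$ run over $0\le t<n$. The positive constants $c,C$ may change from line to line, and "w.h.p." means with probability tending to one.

For an integrable stationary ergodic sequence $(\xi_t)$, the ergodic theorem gives

$$(2.1)\qquad \max_{0\le s<t\le n}\Big|\sum_{i=s}^{t-1}(\xi_i-\mathbb E\xi_0)\Big|=o(n)\qquad\text{a.s.}$$

We also use Lemma 2.1 of [17]: if $\epsilon_t\to0$ exponentially fast a.s. and the $\xi_t$ are identically distributed with $\mathbb E\log^+|\xi_0|<\infty$, then $\sum_{t\ge0}|\epsilon_t\xi_t|<\infty$ a.s.

2.2. *Linear recurrence inequalities.* The weak $L^2$ quasi-norm $\sup_z z\,\mathbb P(|V|>z)^{1/2}$ is equivalent to a norm. Multiplying $V$ by an independent variable $\zeta$ increases it by at most the factor $(\mathbb E\zeta^2)^{1/2}$.

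LEMMA 2.1. *Let $U_t,V_t\ge0$ be stationary with $U_{t+1}\le c_tU_t+V_t$. Suppose that $V_t$ is $\mathcal F_t$-measurable and that $c_t\ge0$ is a fixed function of $Z_t$ with $\mathbb Ec_0^p<1$, where $p>0$. If $V_0\in L^p$, then $U_0\in L^p$. For $p=2$ the same holds for weak $L^2$.*

PROOF. Iteration gives $U_t\le\sum_{k\ge0}c_{t-1}\cdots c_{t-k}V_{t-k-1}$. Each product is independent of its factor $V_{t-k-1}$, so the (quasi-)norms of the terms decay geometrically. □

2.3. *A maximal inequality.* Write $\|g\|_n^2=\sum_t(1+Z_t^4)g_t^2$.

LEMMA 2.2. *Assume $\mathbb EZ_0^4<\infty$. Let $g_t(\zeta)$ be predictable and continuous in $\zeta$, which ranges over the unit ball of $\mathbb R^k$, $k\le4$. Given constants $V>0$ and $G\ge2$, let $E$ be the event that*

$$\|g(\zeta)\|_n\le V\quad\text{and}\quad\|g(\zeta)-g(\zeta')\|_n\le GV|\zeta-\zeta'|\qquad\text{for all }\zeta,\zeta'.$$

*Then, for $z\ge1$,*

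$$\mathbb P\Big(E,\ \sup_\zeta\Big|\sum_t(Z_t^2-1)g_t(\zeta)\Big|>CV\big(\sqrt{\log G}+z\big)\Big)\le e^{-z^2}.$$

PROOF. By Theorem 2.1 of Bercu and Touati [1], a locally square integrable martingale $N$ satisfies

$$\mathbb P\big(|N_n|\ge a,\ [N]_n+\langle N\rangle_n\le b\big)\le2e^{-a^2/(2b)}.$$

For $N_n=\sum_t(Z_t^2-1)g_t$ we have $[N]_n+\langle N\rangle_n\le C\|g\|_n^2$.

Take nets of mesh $2^{-j}/G$, $j\ge0$, with at most $(C2^jG)^4$ points. On $E$, the values on the first net and the increments from net $j-1$ to net $j$ have norm at most $C2^{-j}V$. Apply the inequality to each of them at the level $C2^{-j}V(\sqrt{j+\log G}+z)$, and sum over the points and over $j$. □

2.4. *A deterministic map.* The next map is conjugate to the gamma-Ricker map of population dynamics, whose global stability is known; see [12]. We include a proof.

LEMMA 2.3. *Let $0\le\beta<1$ and $0\le w<2(1+\beta)$. The iterates of $f(d)=\beta d+w(e^{-d/2}-1)$ tend to zero uniformly on compact sets.*

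PROOF. The only fixed point is $0$, and $|f'(0)|<1$. Every compact set lies in an invariant interval $[-b,b']$: take $b\ge w/(1-\beta)$ and $b'\ge we^{b/2}/(1-\beta)$.

Suppose that $a\pm2u$, with $u>0$, is a 2-cycle. Subtracting and adding the two equations gives

$$we^{-a/2}\sinh u=2(1+\beta)u,\qquad(1-\beta)a=2(1+\beta)u\coth u-w.$$

Put $\psi(u)=\log(u^{-1}\sinh u)$. The first equation gives $a/2<\psi(u)$, and the second gives $a/2>u\coth u-1=u\psi'(u)$. This is impossible because $\psi$ is convex with $\psi(0)=0$.

By Coppel's theorem [5], all orbits of a continuous self-map of a compact interval without 2-cycles converge. Local attraction and compactness make the convergence uniform. □

**3. The model: contraction and invertibility.**

3.1. *The contraction region.* If $m\le m_\theta:=\alpha/(1-\beta)$, then $\phi_{t,\theta}$ maps $[m,\infty)$ into itself. Fix $m\le\min(y_0,\inf_Km_\theta)-1$, where $\theta_0\in K$. An *orbit* is a solution of $y_{t+1}=\phi_{t,\theta}(y_t)$ in $[m,\infty)$. In particular, $(x_t)$ is an orbit for $\theta_0$. Put

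$$u_t=1+x_t-m,\qquad w_t=1+|Z_t|,\qquad b_t=(1,x_t,Z_t,|Z_t|)^T.$$

The error $d_t=y_t-x_t$ of an orbit satisfies $d_t\ge-u_t$ and

$$(3.1)\qquad d_{t+1}=F_t(\theta,d_t),\qquad F_t(\theta,d)=\beta d+W_\theta(Z_t)(e^{-d/2}-1)+(\theta-\theta_0)^Tb_t.$$

For $|d|\le1$ and $|\theta-\theta_0|\le1$,

$$(3.2)\qquad|\partial_dF_t-A_t|\le C_1w_t(|d|+|\theta-\theta_0|),\qquad|\nabla_\theta F_t-b_t|\le C_1w_t|d|.$$

For a small $\varepsilon_0\in(0,1)$, to be chosen, set

$$a_t=|A_t|+6C_1\varepsilon_0w_t.$$

Thus $|\partial_dF_t|\le a_t$ whenever $|d|\le\varepsilon_0$ and $|\theta-\theta_0|\le\varepsilon_0$.

Let $\Lambda_{s,t}(\theta)$ be the Lipschitz constant of $\phi_{t-1,\theta}\circ\dots\circ\phi_{s,\theta}$ on $[m,\infty)$. Locally uniformly in $\theta$ we have $\Lambda_{t,t+1}\le C(1+|X_t|)$, and this bound has an integrable logarithm. The *contraction region* is

$$\mathcal I=\{\theta\in\Theta:\ \mathbb E\log\Lambda_{0,r}(\theta)<0\text{ for some }r\ge1\}.$$

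The following lemma is essentially the continuity argument of [18], Theorem 2.

LEMMA 3.1. *The set $\mathcal I$ does not depend on the choice of $m\le m_\theta$, and it is open in $\Theta$. If $U\subset K\cap\mathcal I$ is compact, then $\sup_U\Lambda_{0,t}\to0$ exponentially fast a.s.*

PROOF. The derivative of the $r$-fold composition tends to $\beta^r$ as $y\to\infty$, locally uniformly in $(\theta,x_0)$. Hence $\Lambda_{0,r}$ is continuous in $(\theta,x_0,m)$ for fixed $Z_0,\dots,Z_{r-1}$.

By monotone convergence, contraction on $[m_\theta,\infty)$ extends to $[m_\theta-\varepsilon,\infty)$ for some $\varepsilon>0$. Every larger half-line is mapped into this one after a bounded number of steps. This proves independence of $m$.

In the same way, each $\theta\in\mathcal I$ has a neighborhood $V$ and an $\varepsilon>0$ such that

$$(3.3)\qquad\mathbb E\sup\log\Lambda_{0,r}<0,$$

where the supremum is over parameters in $V$ and over values of $x_0$ within $2\varepsilon$ of the actual one. This gives openness. The last claim follows from a finite cover and the ergodic theorem. □

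3.2. *The exact contraction condition.* A favorable run of innovations compresses all orbits into a small interval, where linearization takes over. This mechanism is familiar from synchronization by noise [7] and is related to the argument of [15]. Lemma 2.3 lets us use it without any assumption on the support of $Z_0$.

LEMMA 3.2. *Let $\lambda<0$. There is $T_0$ with the following property. For all $T,\varepsilon_1>0$ there are $k\ge1$, $\rho_0>0$ and a set $O$ with $\mathbb P(Z_0\in O)>0$ such that*

$$u_t\le T,\quad|d_t|\le T,\quad|\theta-\theta_0|\le\rho_0,\quad Z_t,\dots,Z_{t+k-1}\in O$$

*imply $|d_{t+k}|\le\varepsilon_1$ and $u_{t+k}\le T_0$.*

PROOF. Since $\lambda<0$, the support of $Z_0$ contains a point $z$ with $w=W_{\theta_0}(z)<2(1+\beta_0)$. Suppose that all innovations equal $z$ and $\theta=\theta_0$. Then (3.1) is the map of Lemma 2.3, and $x_t\to(\alpha_0+w)/(1-\beta_0)$. Choose $k$ accordingly. By uniform continuity, the conclusion persists for innovations near $z$ and $\theta$ near $\theta_0$. □

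THEOREM 3.3. *For every noise distribution, $\theta_0\in\mathcal I$ if and only if $\lambda<0$.*

PROOF. Necessity follows from $\Lambda_{0,r}(\theta_0)\ge|A_0\cdots A_{r-1}|$.

Let $\lambda<0$ and $\theta=\theta_0$, and choose $\varepsilon_0$ with $\mathbb E\log a_0<0$. For large $C$, put

$$Y_t=C\sum_{j\ge0}\beta_0^j(1+|X_{t-1-j}|).$$

Then $\phi_{t,\theta_0}$ maps $[m,m+Y_t]$ into $[m,m+Y_{t+1}]$.

Take $T$ large, and apply Lemma 3.2 with $\varepsilon_1=\varepsilon_0/T$. Call $t$ a *collapse time* if

$$\max(Y_t,u_t)\le T,\qquad Z_t,\dots,Z_{t+k-1}\in O,\qquad\sup_{j\ge0}\prod_{i=t+k}^{t+k+j-1}a_i\le T.$$

These three events are independent and have positive probability. By (2.1), the gaps between collapse times in $[0,n]$ are therefore uniformly $o(n)$. If $t$ is a collapse time, every orbit with $y_t\le m+Y_t$ satisfies $|d_j|\le\varepsilon_0$ for all $j\ge t+k$.

Now take any orbit, and let $\tau$ be the first time at which $W_{\theta_0}(X_\tau)e^{-y_\tau/2}>1$. Before $\tau$ we have $|\phi_t'(y_t)|\le\max(\beta_0,1/2)$. At time $\tau$ we have $y_\tau<2\log W_{\theta_0}(X_\tau)$, so $y_{\tau+1}\le m+Y_{\tau+1}$ if $C$ is large. Starting $k$ steps after the next collapse time, $|\phi_t'(y_t)|\le a_t$. The intervening stretch has length $o(n)$, and on it $|\phi_t'|\le C(1+|X_t|)$.

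Thus (2.1) gives, uniformly over orbits,

$$\log\Lambda_{0,n}\le n\max\{\log\beta_0,\ -\log2,\ \mathbb E\log a_0\}+o(n)\qquad\text{a.s.}$$

By Kingman's theorem [11], $n^{-1}\log\Lambda_{0,n}\to\inf_rr^{-1}\mathbb E\log\Lambda_{0,r}$ a.s. This infimum is therefore negative. □

3.3. *A clipped filter.* Heavy-tailed noise can make the filter extremely sensitive to $\theta$. To control this, define

$$\bar\phi_{t,\theta}(y)=\alpha+\beta y+W_\theta(\operatorname{sign}X_t)\min(|X_t|e^{-y/2},n).$$

Let $\bar\Lambda_{s,t}$ be the corresponding Lipschitz constants, and put $\ell=\lceil\log^5n\rceil$.

LEMMA 3.4. *Let $U\subset K\cap\mathcal I$ be compact. Almost surely, for large $n$, all $\theta\in U$ and $0\le s<t\le n$,*

$$\bar\Lambda_{s,t}(\theta)\le e^{C\ell\log n},\qquad\text{and}\qquad\bar\Lambda_{s,t}(\theta)\le e^{-c\ell}\quad\text{if }t-s\ge\ell.$$

PROOF. Since $\bar\Lambda_{t,t+1}\le C\min(n,1+|X_t|)$, it suffices to prove the second bound. We may work on a neighborhood $V$ as in (3.3).

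Truncate the series $x_t=m_{\theta_0}+\sum_{j\ge0}\beta_0^jW_{t-1-j}$ after $k=\lceil C\log n\rceil$ terms, and call the result $x_t^{(k)}$. Almost surely, for large $n$, we have $0\le x_t-x_t^{(k)}\le\varepsilon$ for $0\le t\le n$.

Let $\xi_t$ be the supremum of $\max(-C,\log\bar\Lambda_{t,t+r})$ over $\theta\in V$ and over values of $x_t$ within $\varepsilon$ of $x_t^{(k)}$. By (3.3) and Fatou's lemma, $\limsup_n\mathbb E\xi_0<0$ if $C$ is large. The $\xi_t$ are $(k+r)$-dependent and $O(\log n)$.

By Hoeffding's inequality for finitely dependent variables [9], a sum $\xi_s+\xi_{s+r}+\cdots$ of $j\ge\ell/(2r)$ terms exceeds $-cj$ with probability at most

$$\exp\big(-c\ell/(k\log^2n)\big)\le\exp(-c\log^2n).$$

Take a union bound over $s,j\le n$ and apply the Borel–Cantelli lemma. An incomplete last block adds only $O(\log n)$. □

**4. Consistency of the QMLE.** We use the following conditions.

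C.1 The compact set $K\subset\Theta$ contains $\theta_0$, we have $(\gamma_0,\delta_0)\ne(0,0)$, and $Z_0$ is not concentrated at two points.

C.2 $\lambda<0$.

Condition C.1 is the identifiability assumption of [17]. Since $Z_0$ takes both signs and at least three values, $1,Z_0,|Z_0|$ are linearly independent. Hence $W_0$ and $x_0$ are nondegenerate, and $\mathbb Eb_0b_0^T$ is positive definite.

Define the observable set

$$K_n=\Big\{\theta\in K:\ \max_{0\le s<t\le n}\prod_{i=s}^{t-1}\big|\beta-\tfrac12W_\theta(X_i)e^{-y_i(\theta)/2}\big|\le e^{\sqrt n}\Big\}.$$

The *stabilized QMLE* $\tilde\theta_n$ is a measurable minimizer of $Q_n$ on $K_n$, or on $K$ if $K_n$ is empty. The idea of an empirical constraint comes from [18]. Ours uses derivatives along the computed filter instead of worst-case Lipschitz constants.

THEOREM 4.1. *Under C.1 and C.2, $\tilde\theta_n\to\theta_0$ a.s. If $K\subset\mathcal I$, then a.s. for large $n$ the minimizers of $Q_n$ on $K$ and on $K_n$ coincide, so $\hat\theta_n\to\theta_0$ a.s.*

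By Theorem 3.3 and Lemma 3.1, the inclusion $K\subset\mathcal I$ holds for all sufficiently small compact neighborhoods of $\theta_0$. Once Theorem 3.3 is known, consistency of $\hat\theta_n$ on such sets also follows from [18].

Put $Q_n^\circ=\sum_t(Z_t^2+x_t)$. The first lemma does not use the form of the filter.

LEMMA 4.2. *Let $\mathcal Y_n$ be a fixed family of $e^{o(n)}$ predictable sequences $y_t\ge m$, and write $d_t=y_t-x_t$. Almost surely, uniformly on $\mathcal Y_n$,*

$$\sum_t(X_t^2e^{-y_t}+y_t)\ge Q_n^\circ+c\sum_t\min(d_t^2,1)-o(n).$$

PROOF. For $T\ge1$, put $d_t'=\max(d_t,-T)$ and $g_t=e^{-d_t'}-1$. Since $d_t\ge-u_t$,

$$Z_t^2(e^{-d_t}-1)+d_t\ge(Z_t^2-1)g_t+(g_t+d_t')-(u_t-T)^+.$$

Here $g_t+d_t'\ge e^{-1}\min(d_t^2,1)$ and $|g_t|\le e^T$.

Given $\varepsilon>0$, choose $T$ with $\mathbb E(u_0-T)^+<\varepsilon$. Split $Z_t^2-1$ into a bounded centered part and a centered part with mean modulus below $\varepsilon e^{-T}$. The first part contributes $o(n)$ uniformly on $\mathcal Y_n$, by Azuma's inequality and a union bound. The second contributes at most $\varepsilon n+o(n)$, by the law of large numbers. Let $\varepsilon\downarrow0$. □

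LEMMA 4.3. *Under C.1, a.s. for large $n$, every orbit with parameter $\theta\in K$ satisfies*

$$\sum_t\min(d_t^2,1)\ge cn|\theta-\theta_0|^2.$$

PROOF. Choose $T$ such that $\mathbb E[b_0b_0^T;|b_0|\le T]$ is positive definite. If $|b_t|\le T$, then

$$((\theta-\theta_0)^Tb_t)^2\le C\{\min(d_t^2,1)+\min(d_{t+1}^2,1)\}.$$

This follows from (3.1) when both errors are at most one in modulus, and from boundedness of the left-hand side otherwise. Sum over $t<n-1$ and use the ergodic theorem. □

PROOF OF THEOREM 4.1. By Theorem 3.3 and Lemma 3.1, $Q_n(\theta_0)=Q_n^\circ+O(1)$ a.s. Call $\theta$ *competitive* if $Q_n(\theta)\le Q_n^\circ+n$. Since $y_t\ge m$, a competitive $\theta$ satisfies

$$(4.1)\qquad\sum_tX_t^2e^{-y_t}\le Cn,\qquad\max_{t<n}|y_t|\le Cn.$$

Its filter is therefore never clipped. By Lemma 3.4, for each compact $U\subset K\cap\mathcal I$ and large $n$,

$$(4.2)\qquad\text{every competitive }\theta\in U\text{ belongs to }K_n.$$

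In particular $\theta_0\in K_n$, and the assertion about minimizers follows.

Take a deterministic $e^{-3\sqrt n}$-net of $K$ with $e^{O(\sqrt n)}$ points. Let $\theta\in K_n$ be competitive, and let $\theta'$ be its nearest net point. Write $\epsilon_t=y_t(\theta')-y_t(\theta)$. By (4.1), as long as $|\epsilon_t|\le1$,

$$|\epsilon_{t+1}-\phi_{t,\theta}'(y_t(\theta))\epsilon_t|\le Cn(\epsilon_t^2+e^{-3\sqrt n}).$$

The definition of $K_n$ then gives

$$|\epsilon_t|\le Cn^2e^{\sqrt n}\Big(\max_{j<t}\epsilon_j^2+e^{-3\sqrt n}\Big).$$

By induction, $\max_{t<n}|\epsilon_t|\le e^{-3\sqrt n/2}$ for large $n$. Thus $Q_n(\theta')-Q_n(\theta)\to0$ uniformly.

Lemmas 4.2 and 4.3, applied to the net, yield

$$(4.3)\qquad Q_n(\theta)\ge Q_n^\circ+cn|\theta-\theta_0|^2-o(n),$$

uniformly over competitive $\theta\in K_n$. Since $Q_n(\tilde\theta_n)\le Q_n^\circ+O(1)$, consistency follows. □

**5. An example: inconsistency on large sets.** One might hope that $\hat\theta_n$ is consistent on every compact set as soon as $\lambda<0$. This is false, because an unstable filter can be tuned to anticipate the data.

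THEOREM 5.1. *Assume C.1 and C.2, and suppose that $|Z_0|$ is bounded and bounded away from zero. For every $y_0$ there is a compact $K_*\subset\Theta$ with the following property. If $K\supset K_*$, then a.s. the QMLE $\hat\theta_n$ eventually stays outside a fixed neighborhood of $\theta_0$.*

PROOF. We have $|\log X_t^2|\le L$ for a constant $L$, and $\mathbb E\log Z_0^2<0$ by Jensen's inequality. Choose $\varepsilon\in(0,1/10)$ such that

$$a^2-2\log a<1-\mathbb E\log Z_0^2\qquad\text{for }a\in\{1,1+\varepsilon\}.$$

Let $K_*$ consist of the points $(-a\delta,\beta,0,\delta)$ with $a\in\{1,1+\varepsilon\}$ and $0\le\beta\le1/2$, where $\delta$ is a large constant. For such a parameter, the recursion $g_{t+1}=\phi_{t,\theta}(g_t)$ is equivalent to

$$g_t=\log X_t^2-2\log\big(a+(g_{t+1}-\beta g_t)/\delta\big).$$

For large $\delta$, the right-hand side defines a contraction of the ball of radius $L+1$ in the space of bounded sequences. Its fixed point is continuous in $\beta$ and satisfies $g_t=\log X_t^2-2\log a+O(1/\delta)$. Hence, for large $\delta$,

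$$(5.1)\qquad\limsup_n\frac1n\Big(\sum_t(X_t^2e^{-g_t}+g_t)-Q_n^\circ\Big)<0\qquad\text{a.s.}$$

We now show that the filter hits this sequence. The difference $k_t=y_t-g_t$ obeys

$$k_{t+1}=\beta k_t+\omega_t(e^{-k_t/2}-1),\qquad\omega_t=\delta|X_t|e^{-g_t/2}\in[\delta/2,2\delta].$$

Choose $a$, depending on $X_0$, such that $\varepsilon/2\le|k_0|\le C$ for all $\beta$. Then $c\delta\le|k_1|\le C\delta$, with constants independent of $\delta$, and $k_1$ has the sign opposite to $k_0$.

At $\beta=0$ the signs of the $k_t$ alternate. Consider instead $\beta=\beta_1=\min(1/2,1/(8C))$, with $\delta$ large.

- If $k_0>0$, then $k_1\le-c\delta$. So $k_2$ is exponentially large in $\delta$, and $k_3\ge\beta_1k_2-2\delta>0$.
- If $k_0<0$, then $-2\delta\le k_2\le-\delta/4$. The same argument gives $k_3>0$ and $k_4>0$.

In both cases alternation fails by time 4. By the intermediate value theorem, $k_t=0$ for some $t\le4$ and some $\beta\in[0,\beta_1]$. For this parameter, $y_j=g_j$ for all $j\ge4$.

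Thus (5.1) gives $\limsup_n n^{-1}(\min_KQ_n-Q_n^\circ)<0$. On a small neighborhood of $\theta_0$, however, (4.2) and (4.3) give $Q_n\ge Q_n^\circ-o(n)$. □

**6. The derivative of the filter.** From now on we assume the following.

N.1 Conditions C.1 and C.2 hold, and $\theta_0$ is an interior point of $K$ in $\mathbb R^4$.

N.2 $\mathbb EZ_0^4<\infty$.

Then $\beta_0>0$ and $\delta_0>|\gamma_0|$. Consequently $\mathbb Eu_0^4<\infty$ and

$$(6.1)\qquad c(u_t+w_t)\le u_{t+1}\le\beta_0u_t+Cw_t.$$

If $\mathbb EA_0^2\ge1$, let $\kappa\in(0,2]$ be the unique positive root of $\mathbb E|A_0|^\kappa=1$. It exists by convexity and C.2. If $\mathbb EA_0^2<1$, fix any $\kappa\in(2,3]$ with $\mathbb E|A_0|^\kappa<1$. In both cases $\mathbb E|A_0|^p<1$ for $0<p<\kappa$. Choose $\varepsilon_0$ so that $\mathbb Ea_0^{\kappa/2}<1$.

6.1. *Scale and shape.* Use the smooth local coordinates $(s,\eta)\in\mathbb R\times\mathbb R^3$ given by

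$$\beta=\beta_0+\eta_1,\quad\alpha=\alpha_0+(1-\beta)s,\quad\gamma=e^{s/2}(\gamma_0+\eta_2),\quad\delta=e^{s/2}(\delta_0+\eta_3).$$

Adding $s$ to an orbit for $(0,\eta)$ gives an orbit for $(s,\eta)$. The scale direction is

$$\mathbf v=\partial_s\theta(0,0)=(1-\beta_0,\ 0,\ \gamma_0/2,\ \delta_0/2)^T.$$

Let $d_t^\tau(\eta)$, $t\ge\tau$, be the error of the orbit with parameter $(0,\eta)$ started from $x_\tau$ at time $\tau$. From here on, $d_t(\eta)$ means $d_t^0(\eta)$.

Let $\dot x_t$ and $D_t$ be the stationary solutions of

$$\dot x_{t+1}=A_t\dot x_t+b_t,\qquad D_{t+1}=A_tD_t+B_t,\qquad B_t=(x_t,Z_t,|Z_t|)^T.$$

Thus $D_t$ consists of the last three coordinates of $\dot x_t$. Also $\mathbf v^T\dot x_t=1$, because $\mathbf v^Tb_t=1-A_t$. Write $D_t^\tau$ for the solution of the second recursion started from zero at time $\tau$.

6.2. *Majorants.* Choose $C_2$ with $C_2u_{t+1}\ge\max(1,|B_t|)$. Define stationary predictable sequences by

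$$M_{t+1}=|A_t|M_t+C_2u_{t+1},\qquad L_{t+1}=\sqrt{a_t}\,L_t+\sqrt{6C_1w_t}\,M_t,\qquad R_t=M_t+L_t.$$

Then $M_t\ge\max(1,|D_t|,|D_t^\tau|)$.

LEMMA 6.1. *If $\rho R_j\le\varepsilon_0$ for $\tau\le j\le t$, then for $|\eta|\le\rho$,*

$$|\nabla d_t^\tau-D_t^\tau|\le\rho L_t^2,\quad|\nabla d_t^\tau|\le R_t,\quad|d_t^\tau|\le\rho R_t,\quad|d_t^\tau-\eta^TD_t^\tau|\le\rho^2R_t^2.$$

PROOF. The first bound gives $|\nabla d_t^\tau|\le M_t+\rho L_t^2\le R_t$. The other two follow by integration from $\eta=0$.

We prove the first bound by induction on $t$. By (3.2) and $\rho L_t\le\varepsilon_0$,

$$|\nabla d_{t+1}^\tau-D_{t+1}^\tau|\le|A_t|\rho L_t^2+3C_1w_t\rho(M_t+\rho L_t^2)^2\le\rho(a_tL_t^2+6C_1w_tM_t^2)\le\rho L_{t+1}^2.\qquad\square$$

LEMMA 6.2. *For $0<p<\kappa$ we have $\mathbb ER_0^p<\infty$. If also $p\le2$, then $\mathbb E[u_0^2R_0^p]<\infty$. If $\kappa=2$, then for $z>0$,*

$$(6.2)\qquad\mathbb E[u_0;R_0>z]\le Cz^{-2}.$$

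PROOF. The first claim follows from Lemma 2.1, applied to $M$ and then to $L$.

For $p\le2$, put $\omega_t=u_t^{2/p}$. By (6.1) and convexity, $\omega_{t+1}\le\beta_0\omega_t+Cw_t^{2/p}$. Hence

$$(6.3)\qquad\begin{aligned}\omega_{t+1}M_{t+1}&\le\beta_0|A_t|\,\omega_tM_t+Cw_t^{1+2/p}M_t+Cu_{t+1}^{1+2/p},\\ \omega_{t+1}L_{t+1}&\le\sqrt{a_t}\,\omega_tL_t+Cw_t^{1/2+2/p}(L_t+\omega_tM_t).\end{aligned}$$

Since $p+2\le4$, Lemma 2.1 gives the second claim.

Now let $\kappa=2$. Put $\mu=\mathbb E|A_0|<1$ and $f(r)=r^2/(1+r)$. Jensen's inequality under the probability measure $A_0^2\,d\mathbb P$, applied to $1/|A_0|$, gives $\mathbb Ef(|A_0|r)\le r^2\mu/(\mu+r)$. Therefore

$$f(r)-\mathbb Ef(|A_0|r)\ge\tfrac14(1-\mu)\mathbf 1_{\{r\ge1\}}.$$

Also $f(r+h)\le f(r)+2rh+h^2$. Stationarity of $f(M_t/z)$, which is integrable, now yields

$$\mathbb P(M_0\ge z)\le Cz^{-2}\,\mathbb E[|A_0|M_0u_1+u_1^2]\le Cz^{-2}.$$

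So $M_0$ is in weak $L^2$. Apply Lemma 2.1 in weak $L^2$ to $L$, and then to (6.3) with $p=2$. This shows that $u_0R_0$ is in weak $L^2$. Finally,

$$\mathbb E[u_0;R_0>z]\le z^{-1}\mathbb E[u_0R_0;\,u_0R_0>z]\le Cz^{-2}.\qquad\square$$

6.3. *Growth of the truncated information.*

LEMMA 6.3. *If $\eta\ne0$, then $\eta^TD_0$ is not a.s. an affine function of $x_0$.*

PROOF. Suppose that $\eta^TD_t=c_0+c_1x_t$. The recursion for $D_t$ gives

$$c_0+c_1(\alpha_0+\beta_0x_0+W_0)=A_0(c_0+c_1x_0)+\eta_1x_0+\eta_2Z_0+\eta_3|Z_0|.$$

Since $x_0$ is nondegenerate and independent of $Z_0$, its coefficients on the two sides agree. Thus $c_1W_0/2=\eta_1$ a.s., which forces $c_1=\eta_1=0$.

What remains is $c_0(1-\beta_0+W_0/2)=\eta_2Z_0+\eta_3|Z_0|$. Linear independence of $1,Z_0,|Z_0|$ gives $c_0=\eta_2=\eta_3=0$. □

The next proof uses the change of measure familiar from the tail theory of Kesten [10] and Goldie [8].

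LEMMA 6.4. *Let $\kappa\le2$, and let $\iota(z)$ be the smallest eigenvalue of $\mathbb E[D_0D_0^T;|D_0|\le z]$. As $z\to\infty$, we have $\iota(z)\ge z^{2-\kappa-o(1)}$. If $\kappa=2$, then $\iota(z)\ge c\log z$.*

PROOF. Define $\tilde{\mathbb P}$ by keeping the $Z_t$ independent and weighting the law of each $Z_t$, $t\ge0$, by $|A_t|^\kappa$. Then $\mu=\tilde{\mathbb E}\log|A_0|\in(0,\infty)$ and $\tilde{\mathbb E}|Z_0|<\infty$. With $\Pi_j=A_0\cdots A_{j-1}$, we have $\tilde{\mathbb P}$-a.s.

$$j^{-1}\log|\Pi_j|\to\mu,\qquad D_j/\Pi_j\to G:=D_0+\sum_{i\ge0}B_i/\Pi_{i+1}.$$

For fixed $(Z_t)_{t\ge0}$, the series is affine in $x_0$. By Fubini's theorem and Lemma 6.3, $\tilde{\mathbb P}(\eta^TG\ne0)>0$ for every $\eta\ne0$.

Since the dimension is finite, there is one $T$ such that the event $\{|D_0|\le T,\ \eta^TG\ne0\}$ has positive probability for every $\eta\ne0$. On this event $|D_j|\to\infty$, so there is a last time $i$ with $|D_i|\le T$. The law of $(Z_{t+i})_t$ under $\tilde{\mathbb P}$ is absolutely continuous with respect to $\tilde{\mathbb P}$, and the shift multiplies $G$ by $\Pi_i$. Hence

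$$\tilde{\mathbb P}(E,\ \eta^TG\ne0)>0,\qquad\text{where }E=\{|D_0|\le T,\ |D_j|>T\text{ for all }j\ge1\}.$$

By Egorov's theorem, choose $E'\subset E$ on which $G$ is bounded and both limits are uniform, and such that $\tilde{\mathbb E}[GG^T;E']$ is positive definite.

Decompose the stationary law of $D_0$ according to the last visit to $\{|D|\le T\}$, and change the measure. In the order of symmetric matrices,

$$\mathbb E[D_0D_0^T;|D_0|\le z]\ge\sum_{j\ge1}\tilde{\mathbb E}\big[|\Pi_j|^{-\kappa}D_jD_j^T;\ E',\ |D_j|\le z\big].$$

Fix $\nu\in(0,1)$. For large $z$ and $j_0\le j\le(1-\nu)\mu^{-1}\log z$, the $j$th term is at least $ce^{(2-\kappa)(1-\nu)\mu j}$ times the identity. Both claims follow. □

**7. Asymptotic normality of the QMLE.**

THEOREM 7.1. *Assume N.1 and N.2.*

(i) *If $\mathbb EA_0^2<1$, then $J=\mathbb E\dot x_0\dot x_0^T$ is finite and positive definite, and*

$$\sqrt n(\tilde\theta_n-\theta_0)\xrightarrow{d}\mathcal N\big(0,(\mathbb EZ_0^4-1)J^{-1}\big).$$

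(ii) *If $\mathbb EA_0^2\ge1$, then*

$$\sqrt n(\tilde\theta_n-\theta_0)=\frac{\mathbf v}{\sqrt n}\sum_t(Z_t^2-1)+o_{\mathbb P}(1)\xrightarrow{d}\mathcal N\big(0,(\mathbb EZ_0^4-1)\mathbf v\mathbf v^T\big).$$

*Moreover, the shape coordinate $\eta$ of $\tilde\theta_n$ is $o_{\mathbb P}(n^{-1/2})$, and it is $O_{\mathbb P}(n^{-1/\kappa+\nu})$ for every $\nu>0$. The same rates hold for the errors in estimating $\beta_0$ and $\gamma_0/\delta_0$.*

*If $K\subset\mathcal I$, all these assertions hold for the QMLE $\hat\theta_n$.*

The proof occupies the rest of the section. Its structure is the usual one for rates of $M$-estimators: we compare a drift term with a martingale term on dyadic shells.

7.1. *A basic inequality.* Let $U\subset K\cap\mathcal I$ be a small compact neighborhood of $\theta_0$. By Theorem 4.1 and (4.2), $\tilde\theta_n$ eventually minimizes $Q_n$ on $U$. Denote its coordinates by $(\tilde s,\tilde\eta)$.

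Starting the filter from $x_0+s$ instead of $y_0$ replaces $Q_n$ by $Q_n^\circ+\Delta_n$, where

$$\Delta_n(s,\eta)=\sum_t\big[Z_t^2(e^{-s-d_t(\eta)}-1)+s+d_t(\eta)\big].$$

By Lemma 3.1, the difference of the two criteria converges a.s., uniformly on $U$, to a continuous function. Therefore

$$(7.1)\qquad\Delta_n(\tilde s,\tilde\eta)\le\Delta_n(s_n,\eta_n)+o_{\mathbb P}(1)\qquad\text{whenever }(s_n,\eta_n)\xrightarrow{\mathbb P}0.$$

In particular, $\Delta_n(\tilde s,\tilde\eta)\le o_{\mathbb P}(1)$.

Let $\bar d_t(\eta)$ be the analogue of $d_t(\eta)$ for the clipped maps. Call $\eta$ *unclipped* if $\bar d_t(\eta)=d_t(\eta)$ for all $t<n$. As in (4.1), $\tilde\eta$ is unclipped w.h.p.

Put $q(d)=e^{-d}-1$ for $d\ge-1$, and $q(d)=e|d|-1$ for $d<-1$. This function is continuously differentiable and Lipschitz. It satisfies $q(d)\le e^{-d}-1$, and $|q(d_t)|\le Cu_t$ along every orbit. With $\chi(d)=\min(d^2,|d|)$, define

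$$S_n=\sum_t(Z_t^2-1),\qquad N_n(\eta)=\sum_t(Z_t^2-1)q(d_t(\eta)),\qquad H_n(\eta)=\sum_t\chi(d_t(\eta)).$$

Then

$$\Delta_n\ge(e^{-s}-1)S_n+e^{-s}N_n+\sum_t\big[e^{-s}(1+q(d_t))-1+s+d_t\big].$$

For small $|s|$, the bracket is at least $c\chi(s+d_t)$. Lemma 4.3 and the inequality $\chi(d)\le C(\chi(s+d)+s^2)$ give

$$(7.2)\qquad\Delta_n(s,\eta)\ge c\{ns^2+n|\eta|^2+H_n(\eta)\}-CS_n^2/n-2|N_n(\eta)|.$$

Consequently,

$$(7.3)\qquad n\tilde s^2+n|\tilde\eta|^2+H_n(\tilde\eta)\le C|N_n(\tilde\eta)|+O_{\mathbb P}(1).$$

7.2. *Uniform bounds on the two terms.* Put $R_t^*=\max_{t-\ell\le j\le t}R_j$, and fix a small $\rho_0>0$.

LEMMA 7.2. *Almost surely, for large $n$, the following holds for $t<n$ and $|\eta|\le\rho\le\rho_0$. If $\rho R_t^*\le\varepsilon_0$, then*

$$|\bar d_t(\eta)|\le\rho R_t+n^{-\log n},$$

*and if also $t\ge\ell$, then*

$$|\bar d_t(\eta)-\eta^TD_t|\le\rho^2R_t^2+n^{-\log n}.$$

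PROOF. Apply Lemma 6.1 with $\tau=(t-\ell)^+$. The restarted orbit is not clipped, since eventually $\max_{j<n}|Z_j|\le n/2$. This settles the case $t<\ell$.

For $t\ge\ell$, Lemma 3.4 gives

$$|\bar d_t-d_t^\tau|\le e^{-c\ell}|\bar d_\tau|,\qquad|D_t-D_t^\tau|\le e^{-c\ell}|D_\tau|.$$

Finally, $|\bar d_\tau|\le Cn$ by clipping, and $\max_{j<n}|D_j|\le n^C$ by Lemma 6.2. □

LEMMA 7.3. *Let $0<p<\kappa$, $p\le2$ and $\nu>0$. W.h.p., all unclipped $\eta$ with $|\eta|\le\rho_0$ satisfy*

$$|N_n(\eta)|\le n^\nu\big(1+\sqrt{n|\eta|^p}\big).$$

PROOF. Let $\rho=2^{-j}\rho_0\ge n^{-1/p}$. By Lemma 7.2, for $|\eta|\le\rho$,

$$|q(\bar d_t(\eta))|^2\le Cu_t^2(\rho R_t^*)^p+Cn^{-\log n}.$$

Lemma 6.2 and (6.1) give $\mathbb E[u_t^2R_i^p]\le C$ for all $i\le t$. So the right-hand side has mean at most $C\ell\rho^p$.

By Markov's inequality, w.h.p. for all these $O(\log n)$ radii,

$$\sup_{|\eta|\le\rho}\|q(\bar d(\eta))\|_n\le V:=n^{\nu/2}\sqrt{n\rho^p}.$$

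Each clipped step is $Cn$-Lipschitz in the parameter. By Lemma 3.4, $\bar d_t$ is therefore $e^{C\ell\log n}$-Lipschitz in $\eta$. Apply Lemma 2.2 with $\log G=C\ell\log n$ and $z=\log n$, and take a union bound over the radii. □

LEMMA 7.4. *Let $\kappa\le2$ and $\nu>0$. W.h.p., all unclipped $\eta$ with $n^{-1/\kappa}/\log n\le|\eta|\le n^{-1/5}$ satisfy $H_n(\eta)\ge n|\eta|^{\kappa+\nu}$. If $\kappa=2$, they also satisfy $H_n(\eta)\ge cn|\eta|^2\log n$.*

PROOF. Consider a dyadic shell $\rho/2<|\eta|\le\rho$. Put $z=\rho^{-1+\epsilon}$, with a fixed $\epsilon\in(0,1/2]$. Let $\Psi(D)=DD^T\varphi(|D|/z)$, where $\varphi$ is Lipschitz and $\mathbf 1_{[0,1]}\le\varphi\le\mathbf 1_{[0,2]}$. For $t\ge\ell$,

$$(7.4)\qquad\chi(\bar d_t)\ge\tfrac12\eta^T\Psi(D_t)\eta-C\min\{(\rho z)^2,(\rho R_t^*)^4\}-n^{-\log n}.$$

Indeed, if $\rho R_t^*>\varepsilon_0$, the right-hand side is negative for large $C$. Otherwise we use Lemma 7.2 and the trivial bound $\eta^T\Psi\eta\le4(\rho z)^2$.

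For $p<\kappa$, the minimum in (7.4) is at most $(\rho z)^{2-p/2}(\rho R_t^*)^p$. Its mean is thus at most $C\ell\rho^2z^{2-p}\rho^{\epsilon p/2}$. By Lemma 6.4, this is at most $n^{-c}\rho^2\iota(z)$ when $p$ is close to $\kappa$.

Next, truncating the series for $D_t$ and $x_t$ approximates $D_t$ by a function of $Z_{t-k},\dots,Z_{t-1}$. A small positive moment of the error decays geometrically in $k$. The covariances of the entries of $\Psi(D_t)$ at lags beyond $\ell$ are therefore negligible. The remaining covariances are at most $Cz^{4-p}$.

Each entry of $\sum_{\ell\le t<n}\Psi(D_t)$ thus has variance at most $Cn\ell z^{4-p}$. Since $z^\kappa\le n^{1-\epsilon+o(1)}$, this is at most $n^{-c}(n\iota(z))^2$ for $p$ close to $\kappa$.

The inequalities of Markov and Chebyshev now give $H_n(\eta)\ge cn|\eta|^2\iota(z)$ w.h.p., simultaneously on all $O(\log n)$ shells. Use Lemma 6.4, with $\epsilon$ small for the first claim and $\epsilon=1/2$ for the second. □

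7.3. *The critical case.* When $\kappa=2$, the drift exceeds the usual quadratic term by only one logarithm, so Lemma 7.3 is too crude. We separate the rare periods in which the filter leaves the linear regime. Their length is controlled by a Foster–Lyapunov drift argument [13].

LEMMA 7.5. *Let $\kappa=2$. For all sufficiently small $\rho$ there are predictable functions $g_t(\eta)$, $|\eta|\le\rho$, such that*

$$|g_t|+\rho|\nabla g_t|\le C\rho R_t\mathbf 1_{\{\rho R_t\le1\}},\qquad\mathbb E\sum_t\sup_{|\eta|\le\rho}|q(d_t(\eta))-g_t(\eta)|\le C(1+n\rho^2).$$

*The constants do not depend on $\rho$ or $n$.*

PROOF. Here $\mathbb Ea_0<1$. Put $r_t=\sup_{|\eta|\le\rho}|d_t(\eta)|$. Call $t$ a *capture time* if $r_t\le\varepsilon_1$ and $u_t\le T_0$. The constant $T_0$ comes from Lemma 3.2, and $\varepsilon_1<\varepsilon_0/2$ is chosen below.

Set $\tau_0=0$. Let $\tau_j'$ be the first $t\ge\tau_j$ at which

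$$\text{(a) }\rho R_t>\varepsilon_0/2\qquad\text{or}\qquad\text{(b) }\varepsilon_1a_{\tau_j}\cdots a_{t-1}>\varepsilon_0/2.$$

Let $\tau_{j+1}$ be the first capture time after $\tau_j'$. All these times are predictable. Define $g_t=q(d_t^{\tau_j})$ on $[\tau_j,\tau_j')$, and $g_t=0$ elsewhere. Lemma 6.1 gives the first assertion.

*Linear periods.* On $[\tau_j,\tau_j')$, induction gives

$$|d_t-d_t^{\tau_j}|\le\varepsilon_1a_{\tau_j}\cdots a_{t-1},\qquad r_t\le\varepsilon_0.$$

Each such period contributes at most $C$, in conditional mean, to the sum in the lemma. By (3.1) and (6.1), $r_{\tau_j'}\le Cu_{\tau_j'}$.

*Return to the linear regime.* Put

$$\Xi_t=e^{u_t}+\sup_{|\eta|\le\rho}(x_t+d_t(\eta))-m.$$

Let $\bar\beta\in[1/2,1)$ bound $\beta$ on $U$. From (1.2) and (6.1),

$$\Xi_{t+1}\le\bar\beta\,\Xi_t+e^{Cw_t}\Xi_t^{\bar\beta}.$$

The conditional drift of $\log\Xi_t$ is therefore bounded above. It is at most $\frac12\log\bar\beta<0$ when $\Xi_t$ exceeds a constant $T$. For large $C'$, the function $V_t=u_t/(1-\beta_0)+C'\log\Xi_t$ thus satisfies

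$$\mathbb E[V_{t+1}\mid\mathcal F_{t-1}]\le V_t-u_t+C\mathbf 1_{\{\Xi_t\le T\}}.$$

By Lemma 3.2, each visit to $\{\Xi_t\le T\}$ is followed $k$ steps later by a capture time, with conditional probability bounded below. The expected number of such visits before capture is therefore bounded. Optional stopping gives

$$\mathbb E\Big[\sum_{\tau_j'\le t<\tau_{j+1}}u_t\ \Big|\ \mathcal F_{\tau_j'-1}\Big]\le V_{\tau_j'}+C\le Cu_{\tau_j'}.$$

Since $|q(d_t)|\le Cu_t$, the expectation in the lemma is at most $C(1+\Sigma)$, where

$$\Sigma=\mathbb E\sum_{j:\tau_j'<n}u_{\tau_j'}\le n\mathbb Eu_0<\infty.$$

*Counting exits.* By (6.2), exits of type (a) contribute at most $Cn\rho^2$ to $\Sigma$. Given $\mathcal F_{\tau_j-1}$, an exit of type (b) from the $j$th period contributes at most

$$\frac{2\varepsilon_1}{\varepsilon_0}\sum_{i\ge1}\mathbb E\big[u_{\tau_j+i}\,a_{\tau_j}\cdots a_{\tau_j+i-1}\mid\mathcal F_{\tau_j-1}\big]\le C\varepsilon_1u_{\tau_j}.$$

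This last constant does not depend on $\varepsilon_1$. Choose $\varepsilon_1$ with $C\varepsilon_1T_0\le1/2$. The expected number of $j\ge1$ with $\tau_j<n$ is at most $\Sigma$. Hence $\Sigma\le Cn\rho^2+C+\Sigma/2$, which proves the lemma. □

7.4. *Proof of Theorem 7.1.*

*Part* (i). By (7.3) and Lemma 7.3 with $p=2$, for every $\nu>0$ the point $(\tilde s,\tilde\eta)$ lies w.h.p. in the ball of radius $\rho=n^{-1/2+\nu}$. Fix $p\in(2,\kappa)$ and $\nu<1/2-1/p$. Lemma 6.2 gives

$$\rho\max_{t<n}R_t\xrightarrow{\mathbb P}0,\qquad\rho^3\sum_tR_t^3\xrightarrow{\mathbb P}0,\qquad\rho^4\sum_t(1+Z_t^4)R_t^4\xrightarrow{\mathbb P}0.$$

Thus Lemma 6.1 applies w.h.p. with $\tau=0$ and all $t<n$.

Write $h=(s,\eta^T)^T$. On the ball, the function

$$g_t(h)=e^{-s-d_t}-1+s+\eta^TD_t^0$$

vanishes at zero and has gradient bounded by $C\rho R_t^2$. Lemma 2.2 with $G=2$ shows that $\sum_t(Z_t^2-1)g_t(h)=o_{\mathbb P}(1)$ uniformly. Also,

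$$e^{-s-d_t}-1+s+d_t=\tfrac12(s+\eta^TD_t^0)^2+O(\rho^3R_t^3).$$

We may replace $D_t^0$ by $D_t$, since their difference tends to zero exponentially fast a.s. With $\Gamma_t=(1,D_t^T)^T$ we obtain, uniformly on the ball,

$$\Delta_n(h)=-h^T\sum_t(Z_t^2-1)\Gamma_t+\tfrac12h^T\Big(\sum_t\Gamma_t\Gamma_t^T\Big)h+o_{\mathbb P}(1).$$

The matrix $\bar J=\mathbb E\Gamma_0\Gamma_0^T$ is finite by Lemma 6.2 and positive definite by Lemma 6.3. Comparing, by (7.1), with the minimizer of the quadratic gives

$$\sqrt n\,(\tilde s,\tilde\eta^T)^T=\bar J^{-1}n^{-1/2}\sum_t(Z_t^2-1)\Gamma_t+o_{\mathbb P}(1).$$

The central limit theorem for square integrable stationary ergodic martingale differences [2] applies to the sum.

The Jacobian $P$ of $h\mapsto\theta$ at zero is invertible, and $P^T\dot x_t=\Gamma_t$. Hence $J$ is finite and positive definite, and $P\bar J^{-1}P^T=J^{-1}$. The delta method proves (i).

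*Part* (ii): *the shape.* From (7.3) and Lemma 7.3 we first get $|\tilde\eta|\le n^{-1/5}$ w.h.p. If $|\tilde\eta|\ge n^{-1/\kappa}$, Lemma 7.4 then gives, w.h.p.,

$$n|\tilde\eta|^{\kappa+\nu}\le Cn^\nu\big(1+\sqrt{n|\tilde\eta|^p}\big).$$

Here $p<\kappa$ and $\nu>0$ are arbitrary. Let $p\uparrow\kappa$ and $\nu\downarrow0$, and use Lemma 7.3, (7.1), (7.2) and (7.3) once more. For every $\nu>0$ we obtain

$$(7.5)\qquad\tilde\eta=O_{\mathbb P}(n^{-1/\kappa+\nu}),\qquad n\tilde s^2+H_n(\tilde\eta)+|\Delta_n(\tilde s,\tilde\eta)|=O_{\mathbb P}(n^\nu).$$

For $\kappa<2$ this gives $\tilde\eta=o_{\mathbb P}(n^{-1/2})$.

Let $\kappa=2$. Fix $\epsilon>0$ and $\nu\in(0,1/5)$. Consider the dyadic radii $\rho\in[\epsilon n^{-1/2},n^{-1/2+\nu}]$, and put $T_\rho=n\rho^2\log n$. By (7.3) and Lemma 7.4, outside one event of probability $o(1)$,

$$\rho/2<|\tilde\eta|\le\rho\qquad\text{implies}\qquad|N_n(\tilde\eta)|\ge c_1T_\rho.$$

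The constant $c_1$ does not depend on $\epsilon$ or $\nu$.

Split $N_n$ by means of Lemma 7.5. By (6.2), the envelope of $g_t$ has expected squared $\|\cdot\|_n$-norm at most $CT_\rho$. Apply Markov's inequality, and Lemma 2.2 with $V=T_\rho^{3/4}$, $G=2$ and $z=T_\rho^{1/8}$. For large $n$,

$$\mathbb P\Big(\sup_{|\eta|\le\rho}|N_n(\eta)|\ge c_1T_\rho\Big)\le\frac{C(1+n\rho^2)}{T_\rho}+CT_\rho^{-1/2}+\exp(-T_\rho^{1/4}).$$

There are $\nu\log_2n+O(1)$ radii, and $T_\rho$ grows geometrically from at least $\epsilon^2\log n$. The sum of these bounds is therefore at most $C\nu+o(1)$. By (7.5) we may let $\nu\downarrow0$. Since $\epsilon$ is arbitrary, $\tilde\eta=o_{\mathbb P}(n^{-1/2})$ in this case too.

*Part* (ii): *the scale.* Choose deterministic radii $\rho=o(n^{-1/2})$ with $|\tilde\eta|\le\rho$ w.h.p. If $\kappa<2$, take $\rho=n^{-1/\kappa+\nu}$ with $\nu$ small. By Lemma 7.2, w.h.p.

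$$|d_t(\tilde\eta)|\le\chi(d_t(\tilde\eta))+\min(\rho R_t,1)+\mathbf 1_{\{\rho R_t^*>\varepsilon_0\}}+n^{-\log n}.$$

For $p$ close to $\kappa$, Lemma 6.2 and (7.5) give

$$\sum_t|d_t(\tilde\eta)|=O_{\mathbb P}\big(n^\nu+n\rho^{\min(p,1)}+n\ell\rho^p\big)=o_{\mathbb P}(\sqrt n).$$

Put $T_n=n^{-1}\sum_tZ_t^2e^{-d_t(\tilde\eta)}$. Then

$$\Delta_n(s,\tilde\eta)=n(T_ne^{-s}-1+s)-S_n+\sum_td_t(\tilde\eta).$$

Evaluating at $s=\tilde s$ and using (7.5) yields

$$T_ne^{-\tilde s}-1+\tilde s=S_n/n+o_{\mathbb P}(n^{-1/2}).$$

In particular, $T_n\to1$ in probability. Applying (7.1) with the point $(\log T_n,\tilde\eta)$ gives $T_ne^{-\tilde s}=1+o_{\mathbb P}(n^{-1/2})$. Hence

$$\tilde s=S_n/n+o_{\mathbb P}(n^{-1/2}).$$

Together with $\tilde\eta=o_{\mathbb P}(n^{-1/2})$ and $\partial_s\theta(0,0)=\mathbf v$, this proves the expansion in (ii). The quantities $\beta$ and $\gamma/\delta$ depend on $\eta$ alone. The assertion about $\hat\theta_n$ follows from Theorem 4.1. □

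**8. Examples and open cases.** By Jensen's inequality, $\mathbb EA_0^2<1$ implies C.2. Thus Theorem 7.1(i) needs no separate invertibility assumption at $\theta_0$.

EXAMPLE 8.1. For standard normal noise,

$$\mathbb EA_0^2=\beta_0^2-\beta_0\delta_0\sqrt{2/\pi}+(\gamma_0^2+\delta_0^2)/4.$$

Fix $\delta_0>|\gamma_0|$ with $\gamma_0^2+\delta_0^2<4\delta_0\sqrt{2/\pi}$. For all $\beta_0<1$ sufficiently close to one, Theorem 7.1(i) applies, while (1.3) fails. This is the regime of persistent volatility.

EXAMPLE 8.2. For standard normal noise, $\mathbb E\log|Z_0|\approx-0.635$. If $\gamma_0=0$, $2<\delta_0<3.7$ and $\beta_0>0$ is small, then $\lambda<0$ and $\mathbb EA_0^2>1$. Hence Theorem 7.1(ii) applies.

Several questions remain open. We have treated only order (1,1) on $\Theta$, and we make no claim about estimation when $\lambda\ge0$, where no iterate of the filter at $\theta_0$ contracts on average. In Theorem 7.1(ii) we have not determined the limit law of the shape estimator on its own faster scale. Finally, Theorem 5.1 does not cover Gaussian noise, for which consistency of the unconstrained QMLE on arbitrary compact sets is undecided.
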